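\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ca}{C_{(2)}}
\newcommand{\Cb}{C_{(1,1)}}
\DeclareMathOperator{\edeg}{edeg}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
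\numberwithin{equation}{section}

\title{Gaussian Fluctuations in Probabilistic Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z(k,n)$ be the number of real $k$-planes in $\R^n$ incident to each of $k(n-k)$ independent uniform subspaces of codimension $k$. Its mean is the expected degree of the Grassmannian, whose growth rate was found by B\"urgisser and Lerario and whose leading term was found by Lerario and Mathis. We determine the asymptotic law of the count itself. For every fixed $k\ge2$,
$$Z(k,n)=\Lambda(k,n)\Big(1+\frac{c_k+\sigma_k\zeta_n}{n}\Big),$$
where $\Lambda(k,n)$ is an explicit product of Gamma factors, $c_k$ and $\sigma_k^2>0$ are explicit rational functions of $k$, and $\zeta_n$ converges to a standard Gaussian, in distribution and with its first two moments. The proof combines a two-point inequality for random Schubert hypersurfaces with a recursion that projective invariance imposes on the Hermite expansion of $Z(k,n)$.
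\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Choose $N=k(n-k)$ subspaces of $\R^n$ of codimension $k$, independently and uniformly, and count the $k$-planes that have nonzero intersection with all of them. Almost surely there are $\deg G_\C(k,n)$ complex solutions. The number $Z(k,n)$ of real solutions is a random variable.

B\"urgisser and Lerario \cite{BL} called its mean the \emph{expected degree} $\edeg G(k,n)$. Their main asymptotic result \cite[Theorem 6.5]{BL} is that, for fixed $k$,
\begin{equation}\label{eq:BL}
\log\edeg G(k,n)=kn\log\frac{\sqrt\pi\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}+\Oh(\log n).
\end{equation}
For $k=2$ they also found the leading term. Lerario and Mathis \cite{LM} did this for every $k$: they proved
\begin{equation}\label{eq:LM}
\edeg G(k,n)=a_k\,b_k^{\,n}\,n^{-k(k-1)/4}\big(1+\Oh(n^{-1})\big),
\end{equation}
with $a_k$ expressed through an integral over real-rooted polynomials.

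These are statements about an average, and they lead to the question:
\begin{center}
\emph{``To what precision do $k$ and $n$ determine the number of real solutions,\\ and what is the law of the remainder?''}
\end{center}
We answer it for every fixed $k$. The randomness first appears at relative order $1/n$, inside the error term of \eqref{eq:LM}, and at that order it is Gaussian.

\subsection{The number of real solutions}

Put
\begin{equation}\label{eq:Lambda}
\Lambda(k,n):=\Big(\frac{k}{k+1}\Big)^{\frac{(k-1)(k+2)}4}
\bigg(\sqrt{\frac\pi k}\,\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}\bigg)^{N}
\frac{\Gamma(\frac{N+1}2)}{\sqrt\pi}\prod_{i=1}^k\frac{\Gamma(\frac i2)}{\Gamma(\frac{n-k+i}2)}
\end{equation}
and
\begin{equation}\label{eq:constants}
c_k:=\frac{(k-1)(k+2)(13k^2+34k+24)}{24k^2(k+1)(k+4)},\qquad
\sigma_k^2:=\frac{k^6\big((k^2+3k-2)^2+8\big)}{2(k+2)^4(k^2-1)^4}.
\end{equation}
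Our result is the following (Theorems \ref{thm:mean} and \ref{thm:clt}).

\begin{thmi}
Fix $k\ge2$. As $n\to\infty$,
\begin{align*}
\edeg G(k,n)&=\Lambda(k,n)\Big(1+\frac{c_k}n+\Oh(n^{-2})\Big),\\
\Var Z(k,n)&=\big(\sigma_k^2+o(1)\big)\frac{\Lambda(k,n)^2}{n^2},
\end{align*}
and
$$n\Big(\frac{Z(k,n)}{\Lambda(k,n)}-1\Big)\longrightarrow\mathcal N(c_k,\sigma_k^2)\qquad\text{in distribution.}$$
\end{thmi}

Since $\sigma_k>0$, the precision is the best possible: no deterministic expression approximates $Z(k,n)$ in probability with relative error $o(1/n)$.

\begin{example}[Lines]
We have $c_2=\sigma_2=\frac13$ and $\Lambda(2,n+1)=\frac23(\frac{\pi^2}4)^{n-1}\frac{\Gamma(n-1/2)}{\sqrt\pi\,\Gamma(n)}$. Hence the number of real lines meeting $2n-2$ random subspaces of codimension two in $\RP^n$ is
$$\frac{8}{3\pi^{5/2}\sqrt n}\Big(\frac{\pi^2}4\Big)^n\Big(1+\frac{17}{24n}+\frac{\zeta_n}{3n}\Big),$$
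where $\zeta_n$ tends to a standard Gaussian. The factor in front of the last parenthesis is the asymptotic of the mean from \cite[Theorem 6.8]{BL}.
\end{example}

As in \eqref{eq:BL} and \eqref{eq:LM}, the rank $k$ is fixed throughout. Our estimates are not uniform in $k$, and we do not obtain a limit law when $k$ grows with $n$.

\subsection{Link to Hermite expansions}

We write the random subspaces as kernels of Gaussian matrices and expand $Z/\E Z$ in Hermite polynomials. The terms can be pictured as multigraphs whose vertices are subspaces. We show that graphs with $q$ edges and $j$ vertices contribute $\Oh(n^{j-q})$ to the variance.

The count $Z$ is invariant under all of $\mathrm{GL}_n$, although the distribution of the subspaces is not. This gives a recursion that removes vertices of degree two, and it cancels the contributions of orders $1$ and $n^{-1}$. What is left at order $n^{-2}$ are two vertices joined by four paths. Their sum is asymptotically Gaussian.

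The main difficulty is that $Z$ is a discontinuous function, so that terms of very high degree have to be controlled separately. For this we show that two typical solutions are almost orthogonal, as are the directions in which they can move when a few conditions are dropped. The key step is the two-point inequality of Lemma \ref{le:twopoint}.

\subsection{Related work}

The computation of the mean starts from the Segre zonoid of \cite{BL} and carries the Laplace method of \cite{BL,LM} one order further. A general theory of expected intersection numbers is developed in \cite{BBLM}.

For Kostlan--Shub--Smale polynomial systems in a growing number of variables, concentration of the number of real zeros was proved by Wschebor \cite{W} and Subag \cite{Su}. Our reduction to almost orthogonal pairs by a two-point Kac--Rice formula follows their strategy. In a fixed number of variables and for growing degree, a central limit theorem was obtained in \cite{AADL} from the Hermite expansion and the fourth moment theorem \cite{NP,PT}. In these works the equations are Gaussian fields, whereas ours are determinants of Gaussian matrices.

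The cancellation of low Hermite components is a familiar phenomenon for nodal sets \cite{MPRW}. Resampling differences go back to Efron and Stein \cite{ES}, and the asymptotic normality of sums indexed by connected graphs is modelled on Janson's work \cite{J}.

\section{Preliminaries}

\subsection{Conventions}

Throughout, $k\ge2$ is fixed, $n$ is large, $m:=n-k$, $N:=km$, $G:=G(k,n)$ and $Z:=Z(k,n)$. Positive constants $C,c$ depend only on $k$, and $C_L,c_L$ may also depend on an integer $L$. A quantity is \emph{negligible} if it is $\Oh(n^{-s})$ for every $s$. Matrices carry the Frobenius norm, $\varphi$ is the standard Gaussian density, and
$$\vol(a_1,\dots,a_r):=\|a_1\wedge\dots\wedge a_r\|,\qquad V:=\sqrt{N!\,k^{-N}}.$$

We represent a point of $G$ by an orthonormal frame $A\in\R^{n\times k}$, and identify $T_AG$ with $\{\xi\in\R^{k\times n}\mid\xi A=0\}$. For independent uniform frames $A,B$, the contraction $Q=A^TB$ has the classical density
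\begin{equation}\label{eq:Q}
\kappa_n\,D(Q)^{(n-2k-1)/2},\qquad D(Q):=\det(I-QQ^T),\quad\kappa_n\le Cn^{k^2/2}.
\end{equation}

Let $\E_u$ be the average over $u\in S^{k-1}$. Computing the volume of an ellipsoid in polar coordinates gives $\E_u\|Tu\|^{-k}=(\det T)^{-1}$ for positive definite $T$. Therefore
\begin{align}
\E_u\|Tu\|^{-s}&\le(\det T)^{-s/k}\qquad(0\le s\le k),\label{eq:S1}\\
\E_u\|Tu\|^{-1}&\le C(\det T)^{-1/(2k)}\|T\|^{-1/2}.\label{eq:S2}
\end{align}
For \eqref{eq:S2}, apply H\"older's inequality with exponents $4$ and $4/3$ to two factors $\|Tu\|^{-1/2}$, and use $\E_u|u_1|^{-2/3}<\infty$.

\subsection{Singular Gaussian matrices}

For $X\in\R^{k\times k}$ of rank $k-1$, let $u,v$ be unit vectors, with random signs, such that $Xu=0$ and $v^TX=0$. Let $\omega(X)$ be the product of the nonzero singular values. The gradient of $\det$ at $X$ is $\pm\omega(X)vu^T$, so $\omega(X)\delta(\det X)\,dX$ is the surface measure of $\{\det=0\}$. All delta functions are understood in this way, through the coarea formula. Define the probability measure
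$$\nu:=\gamma^{-1}\omega(X)\,\delta(\det X)\,\varphi(X)\,dX,$$
where $\gamma$ is a constant depending on $k$. It is invariant under transposition and under $O(k)\times O(k)$, so $u$ and $v$ are independent and uniform. By homogeneity, $\|X\|^2$ has the law $\chi^2_{k^2-1}$.

\begin{lemma}\label{le:nu}
\begin{enumerate}
\item Under $\nu$ and given $u$, the restriction $X|_{u^\perp}$ has density proportional to $\omega\varphi$. Thus its Gram matrix is Wishart with $k+1$ degrees of freedom.
\item For $e\in S^{k-1}$ let $d_e(X)$ be the signed distance from $Xe$ to the hyperplane $X(e^\perp)$. Then $\nu=\sqrt{2\pi}\,\E_e\,\delta(d_e(X))\,\varphi(X)\,dX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving $u$ with velocity $\dot u$ moves $X$ with velocity $-X\dot uu^T$, which is orthogonal to the variations of $X|_{u^\perp}$. So the parametrization by $(u,X|_{u^\perp})$ has Jacobian $\omega(X)$, which gives (1). Next, $|\det X|=|d_e(X)|\vol(X|_{e^\perp})$, and $\vol(X|_{e^\perp})=\omega(X)|\langle u,e\rangle|$ when $\det X=0$. Averaging over $e$ gives (2) up to a constant. The constant is $\sqrt{2\pi}$ because $d_e$ is standard normal under $\varphi$.
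\end{proof}

\subsection{Kac--Rice formulas}

Let $M_1,\dots,M_N\in\R^{k\times n}$ be independent standard Gaussian matrices. Their kernels are the random subspaces. Put
$$W_r:=\{A\in G\mid\det(M_iA)=0\text{ for }i\le r\},$$
so that $Z=\#W_N\le\deg G_\C(k,n)\le k^N$ almost surely. If $M_iA$ has rank $k-1$, with kernel vectors $u_i,v_i$, then the gradient of the $i$th equation at $A$ is $\pm\omega(M_iA)a_i$, where
$$a_i:=u_iv_i^TM_i\in T_AG.$$
Let $\PP_A$ be the law under which the $M_iA$ have law $\nu$, the $M_i|_{A^\perp}$ are standard Gaussian, and all of these are independent. Under $\PP_A$ we have $a_i=u_i\otimes y_i$, with $u_i$ uniform and $y_i$ an independent standard Gaussian vector of $A^\perp$.

Now let $A\cap B=0$ and $Q=A^TB$. For a Gaussian matrix $M$, let $K_Q(X,X')$ be the joint density of $(MA,MB)$ divided by $\varphi(X)\varphi(X')$, and put
$$g(Q):=\iint K_Q\,d\nu\,d\nu .$$
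Under $\PP_{A,B}$ the pairs $(M_iA,M_iB)$ have law $g(Q)^{-1}K_Q\,\nu\otimes\nu$, the $M_i|_{(A+B)^\perp}$ are standard Gaussian, and all of these are independent. We write $b_i\in T_BG$ for the analogue of $a_i$.

The coarea formula, applied to the two projections of the incidence manifold, gives the Kac--Rice formulas (compare \cite[Chapter 6]{AW}). For a measurable function $\Phi\ge0$ of the matrices and the points,
\begin{align}
\E\int_{W_r}\Phi&=\gamma^r\int_G\E_A\big[\vol(a_1,\dots,a_r)\,\Phi\big]\,dA,\label{eq:KR1}\\
\E\int_{W_r^2\setminus\mathrm{diag}}\Phi&=\gamma^{2r}\int_{G^2}g(Q)^r\,\E_{A,B}\big[\vol(a_1,\dots,a_r)\vol(b_1,\dots,b_r)\,\Phi\big]\,dA\,dB.\label{eq:KR2}
\end{align}
Critical points, points where some $M_iA$ has rank below $k-1$, and pairs $A\ne B$ with $A\cap B\ne0$ almost surely do not contribute. This follows from Sard's theorem and a dimension count, because $\det MA=\det MB=0$ has codimension two whenever $A\neq B$.

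\begin{lemma}\label{le:vol2}
Let the $M_i$ be independent with a common law supported on $\det MA=0$. Suppose that this law is the Gaussian measure times a weight that is homogeneous of degree at most $0$ and depends only on $M|_U$, where $A\subseteq U$ and $\dim U\le4k$. Then $\E\|a_i\|^2\le m+4k^2$ and $\E\vol(a_1,\dots,a_r)^2\le C\,N!\,k^{-r}$.
\end{lemma}

\begin{proof}
By homogeneity, $\|M|_U\|^2$ is a $\chi^2$ variable with at most $4k^2$ degrees of freedom, which gives the first bound. Let $e_r$ be the $r$th elementary symmetric function of the eigenvalues. The Cauchy--Binet formula and Maclaurin's inequality give
$$\E\vol(a_1,\dots,a_r)^2=r!\,e_r(\E\,a_1\otimes a_1)\le r!\binom Nr\Big(\frac{m+4k^2}N\Big)^r.\qedhere$$
\end{proof}

\subsection{Hermite expansions}

For a square integrable function $F$ on a Gaussian space put
$$\cH F(M):=\E\,F(M+M')=\E\big[F(M')\,e^{\langle M,M'\rangle-\|M\|^2/2}\big],$$
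where $M'$ is standard Gaussian. This transform sends the Hermite polynomial $\mathrm{He}_\alpha$ to the monomial $M^\alpha$. It is an isometry for the Fischer inner product, in which monomials are orthogonal and $\|M^\alpha\|^2=\alpha!$. Polynomials always carry this norm.

The count $Z$ is invariant under permutations of the \emph{blocks} $M_i$, under $\mathrm{GL}_k$ acting on each block from the left, and under $\mathrm{GL}_n$ acting on all blocks from the right. Hence
$$\cH(Z/\E Z)=1+\sum_{q\ge1}p_q,\qquad\frac{\Var Z}{(\E Z)^2}=\sum_{q\ge1}\|p_q\|^2,$$
where $p_q$ is homogeneous of degree $2q$ and invariant under $S_N$, $O(k)^N$ and $O(n)$. In particular it is even in each block. Write $p_q=\sum_{j=1}^qp_{q,j}$, where $p_{q,j}$ collects the monomials that involve exactly $j$ blocks. Setting $M_i=0$ in $\cH F$ corresponds to averaging $F$ over $M_i$. Since $\E[Z\mid M_1]$ is constant,
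\begin{equation}\label{eq:level1}
p_{q,1}=0\qquad(q\ge1).
\end{equation}

A \emph{flattening} of a tensor is the matrix obtained by dividing its indices into two nonempty groups. We use the fourth moment theorem in the following form.

\begin{thm}[\cite{NP,PT}]\label{thm:NP}
Let $\cH F_n$ be a sum of homogeneous polynomials of fixed, distinct degrees at least $2$, whose norms converge. Suppose that all flattenings of their symmetric coefficient tensors tend to zero in operator norm. Then $F_n$ converges in distribution to $\mathcal N(0,\lim\|\cH F_n\|^2)$.
\end{thm}

The usual hypothesis is that the contractions tend to zero. These are the matrices $TT^T$ with $T$ a flattening, and $\|TT^T\|\le\|T\|_{\rm op}\|T\|$.

\section{The expected degree to second order}

\begin{thm}\label{thm:mean}
We have $\edeg G(k,n)=\Lambda(k,n)\big(1+c_k/n+\Oh(n^{-2})\big)$.
\end{thm}

\begin{proof}
We recall what is needed from \cite[Corollary 5.2, Proposition 5.8, Lemma 5.10, Theorems 5.13 and 6.5]{BL}. Let $\mathcal D\subset\R^k$ be the convex body with support function $kh$, where $h(\sigma):=\E_u(\sum\sigma_i^2u_i^2)^{1/2}$. It lies in the ball $\mathcal B$ of radius $\sqrt k$ and contains $\one=(1,\dots,1)$. The ratio of the volume of the Segre zonoid to that of its circumscribed ball is $I(\mathcal D)/I(\mathcal B)$, where
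$$I(\mathcal C):=\int_{\mathcal C\cap\R_+^k}\prod_ix_i^{m-k}\prod_{i<j}|x_i^2-x_j^2|\,dx .$$
Finally, with $d:=(k-1)(k+2)/2$,
\begin{equation}\label{eq:ratio}
\edeg G(k,n)=\Lambda(k,n)\Big(\frac{k+1}k\Big)^{d/2}\,\frac{I(\mathcal D)}{I(\mathcal B)}.
\end{equation}

\emph{The boundary near $\one$.} Let $P_j$ denote the $j$th power sum on $\one^\perp$. For $s\in\one^\perp$ put $\ell=\sum s_iu_i^2$ and $w=\sum s_i^2u_i^2-\ell^2$. Then
$$h(\one+s)=\E_u\sqrt{(1+\ell)^2+w}=1+\E_u\Big[\frac w2(1-\ell+\ell^2)-\frac{w^2}8\Big]+\Oh(\|s\|^5).$$
With $K=(k+2)(k+4)(k+6)$, the moments of the sphere give
\begin{gather*}
\E_uw=\frac{P_2}{k+2},\qquad\E_uw\ell=\frac{2P_3}{(k+2)(k+4)},\\
\E_uw\ell^2=\frac{2P_2^2+8P_4}K,\qquad\E_uw^2=\frac{(k^2+6k+12)P_2^2+2k(k+2)P_4}{kK}.
\end{gather*}
Near $\one$, the boundary of $\mathcal D$ consists of the points $\eta(y)\one+y$ with $y\in\one^\perp$ and $\eta(y)=\min_s\big(h(\one+s)-\langle s,y\rangle/k\big)$. This Legendre transform is smooth, and
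$$\eta=1-\tfrac a2P_2+bP_3+\eta_4+\Oh(\|y\|^5),\qquad a=\frac{k+2}{k^2},\quad b=-\frac{(k+2)^2}{k^3(k+4)},$$
$$\eta_4=\frac{(k+2)^4}{k^4}\bigg(\frac{2k(14-k)P_4-(k^2-2k+12)P_2^2}{8kK}-\frac{9(P_4-P_2^2/k)}{2(k+2)(k+4)^2}\bigg).$$
For $\mathcal B$ the same expansion holds with $a=1/k$, $b=0$ and $\eta_4=-P_2^2/(8k^2)$.

\emph{Laplace's method.} On either body, $\prod x_i$ has its unique maximum in $\R^k_+$ at $\one$. Substitute $x=t(\eta\one+y)$. Up to a common factor and an exponentially small error, $I$ is the integral of $e^{m\Phi}\Psi\prod_{i<j}|y_i-y_j|$ over a neighborhood of $0$, where, with $\alpha:=ka+1$,
\begin{align*}
\Phi&=\sum_i\log(\eta+y_i)=-\tfrac\alpha2P_2+(kb+\tfrac13)P_3+\Phi_4+\Oh(\|y\|^5),\\
\Phi_4&=k\eta_4-\big(\tfrac{ka^2}8+\tfrac a2\big)P_2^2-\tfrac14P_4,\\
\Psi&=e^{-k\Phi}\big(\eta-\langle y,\nabla\eta\rangle\big)\prod_{i<j}\Big(\eta+\frac{y_i+y_j}2\Big)=1+\beta P_2+\Oh(\|y\|^3),
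\end{align*}
and $\beta=\frac{a(k^2+k+2)}4+\frac{3k+2}8$. The Vandermonde factor turns this into an integral over the $d$-dimensional space of traceless symmetric matrices. For the standard Gaussian on this space, Wick's formula gives $\E P_2=d$ and
$$\E P_2^2=d(d+2),\qquad\E P_4=\frac{d(2k^2+3k-6)}{2k},\qquad\E P_3^2=\frac{3d(k-2)(k+4)}{2k}.$$
Terms of odd degree integrate to zero. So the integral is a fixed multiple of $(m\alpha)^{-d/2}\big(1+\lambda/m+\Oh(m^{-2})\big)$, where
$$\lambda=\frac{\beta d}\alpha+\frac{\E\Phi_4}{\alpha^2}+\frac{(kb+\frac13)^2\,\E P_3^2}{2\alpha^3}.$$
For $\mathcal B$ we get $\alpha=2$ and $\lambda=\frac{d(2k^2+k+2)}{12k}$. For $\mathcal D$ we get $\alpha=\frac{2(k+1)}k$ and
\begin{align*}
\E\eta_4&=-\frac{d(k+2)^3(k^3-3k^2+16k-40)}{16k^5(k+4)},\\
\lambda&=\frac{d(2k^5+11k^4+15k^3+27k^2+42k+24)}{12k^2(k+1)(k+4)}.
\end{align*}
The two values of $\lambda$ differ by $c_k$, and the assertion follows from \eqref{eq:ratio}.
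\end{proof}

\begin{cor}\label{cor:V}
We have $|G|^2\gamma^{2N}V^2\le Cn\,(\E Z)^2$.
\end{cor}

\begin{proof}
By \eqref{eq:KR1}, $\E Z=|G|\gamma^N\E_A\vol(a_1,\dots,a_N)$. By Vitale's theorem \cite{V}, the expected absolute determinant of $N$ independent copies of a random vector is $N!$ times the volume of its zonoid. Up to a common scaling, the zonoids of $u\otimes y$ and of $\mathcal N(0,I/k)$ are the Segre zonoid and its circumscribed ball. Thus
$$\E_A\vol(a_1,\dots,a_N)=\frac{I(\mathcal D)}{I(\mathcal B)}\,k^{-N/2}\prod_{j=1}^N\E\chi_j\ge\frac{cV}{\sqrt{N+1}},$$
since $(\E\chi_j)^2\ge j^2/(j+1)$.
\end{proof}

\section{Pairs of solutions}

The goal of this section is Proposition \ref{prop:manyblocks}, which disposes of the monomials that involve many blocks.

\subsection{A two-point inequality}

Put $H(Q):=\E_u(1-\|Q^Tu\|^2)^{-1/2}$.

\begin{lemma}\label{le:twopoint}
If $\|Q\|_{\rm op}<1$, then $g(Q)\le\big(1-\frac{\|Q\|^2}{4k}\big)H(Q)$.
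\end{lemma}

\begin{proof}
Let $(X,X')=(MA,MB)$ with $M$ Gaussian. We apply the first part of Lemma \ref{le:nu} to $X$ and the second to $X'$:
\begin{equation}\label{eq:gformula}
g(Q)=\sqrt{2\pi}\;\E_u\E_e\,\frac{\E[\omega(X)\,\delta(d_e(X'))\mid Xu=0]}{\E[\omega(X)\mid Xu=0]}.
\end{equation}
Given $Xu=0$, the rows of $(X,X')$ are still independent, identically distributed and centered Gaussian. Those of $X'$ have covariance $\Sigma=I-Q^Tuu^TQ$.

Let $z\in\R^k$ be the residual in the regression of $X'e$ on $X'|_{e^\perp}$. It has covariance $s^2I$ with $s^{-2}=e^T\Sigma^{-1}e$, and $d_e(X')=\langle w,z\rangle$ for a unit normal $w$ of $X'(e^\perp)$. Regressing $X$ on $z$, write $X=X^0+z\ell^T$, with $\ell$ deterministic and $(X^0,X'|_{e^\perp})$ independent of $z$.

Condition on $X^0$, on $X'|_{e^\perp}$ and on the component of $z$ orthogonal to $w$. Then $d_e\sim\mathcal N(0,s^2)$, and $X$ depends on $d_e$ only through the rank one term $d_e\,w\ell^T$. Hence $\omega(X)=\|\bigwedge^{k-1}X|_{u^\perp}\|$ is the norm of an affine function of $d_e$. By Jensen's inequality its value at $d_e=0$ is at most its mean. So the fraction in \eqref{eq:gformula} is at most $(2\pi s^2)^{-1/2}$. With $t=\|Q^Tu\|^2$ we obtain
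$$g(Q)\le\E_u\Big(\frac{\tr\Sigma^{-1}}k\Big)^{1/2}=\E_u\Big(\frac{1-\frac{k-1}kt}{1-t}\Big)^{1/2}\le\E_u\frac{1-t/4}{\sqrt{1-t}}.$$
The functions $1-t/4$ and $(1-t)^{-1/2}$ are monotone in opposite directions, hence negatively correlated, and $\E_ut=\|Q\|^2/k$.
\end{proof}

The quantity $\theta:=\|(I-QQ^T)^{1/2}\|$ is comparable to the distance from $A$ to $B$.

\begin{cor}\label{cor:overlap}
Let $Q$ have the density \eqref{eq:Q}. For $N/2\le r<N$ and $t\ge0$,
$$\E\big[g(Q)^r;\ \|Q\|\ge t\big]\le n^Ce^{-cnt^2}.$$
The same holds for $r=N$ if we restrict to $\theta\ge e^{-n^2}$.
\end{cor}

\begin{proof}
By Lemma \ref{le:twopoint} it suffices to bound the expectation of $H^r$ by $n^C$. Estimate $2k(k+1)$ factors of $H^N$ by \eqref{eq:S2} and the others by \eqref{eq:S1}. This gives
$$H(Q)^ND(Q)^{(n-2k-1)/2}\le C\theta^{-k(k+1)}.$$
The set $\{\theta\le s\}$ lies within distance $s^2$ of $O(k)$, so its Lebesgue measure is $\Oh(s^{k(k+1)})$. Thus the integral over $\theta\ge e^{-n^2}$ is $\Oh(n^2)$. For $r<N$ we have $H^r\le\theta H^N$, since $H\ge\max(1,\theta^{-1})$, and the whole integral is bounded.
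\end{proof}

\subsection{Tangent spaces of partial intersections}

Fix $L\ge2k^2$ and put $r:=N-L$. The tangent space of $W_r$ at $A$ is $\cK_A:=\{a_1,\dots,a_r\}^\perp\subset T_AG$. For an orthonormal basis $\xi_1,\dots,\xi_L$ of $\cK_A$ we form the extended frame
$$\hat A:=\big(A,\sqrt k\,\xi_1^T,\dots,\sqrt k\,\xi_L^T\big)\in\R^{n\times k(L+1)}.$$
Call a matrix \emph{almost orthonormal} if the Gram matrix of its columns is within $n^{-1/20}$ of the identity. For extended frames this does not depend on the chosen bases. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{le:frames}
Let $n\ge n_0(k,L)$. Under $\PP_A$, the matrix $\hat A$ is almost orthonormal with probability at least $1-\exp(-n^{0.7})$. If $\|Q\|\le n^{-1/3}$, the same holds for the matrix $(\hat A,\hat B)$ under $\PP_{A,B}$.
\end{lemma}

\begin{lemma}\label{le:vol4}
We have $\E_{A,B}\vol(a_1,\dots,a_r)^4\le\exp(C_Ln^{2/3})\,V^4$.
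\end{lemma}

\subsection{Resampling a few subspaces}

\begin{prop}\label{prop:manyblocks}
The sum of $\|p_{q,j}\|^2$ over all $q$ and all $j\ge n^{0.97}$ is negligible.
\end{prop}

\begin{proof}
Keep $L$ and $r$ as above. For $I\subseteq\{r+1,\dots,N\}$ let $Z^I$ be the count obtained after replacing the $M_i$ with $i\in I$ by independent copies. Let $\E_i$ denote averaging over $M_i$. By the symmetry of the blocks,
$$S_L:=\sum_I(-1)^{|I|}\frac{\E[ZZ^I]}{(\E Z)^2}=\Big\|\prod_{i>r}(1-\E_i)\frac Z{\E Z}\Big\|_2^2=\sum_{q,j}\frac{\binom jL}{\binom NL}\|p_{q,j}\|^2.$$
We show that $S_L\le C_Ln^{C-L/20}$. The sum in the statement is then at most $C_Ln^{C-0.02L}$ for every $L$, as required.

The product $ZZ^I$ counts certain pairs $(A,B)\in W_r^2$. Call a pair \emph{good} if $\|Q\|\le n^{-1/3}$ and $(\hat A,\hat B)$ is almost orthonormal. This notion does not involve the last $L$ matrices.

\emph{Equal or very close pairs for $I=\emptyset$.} The pairs $A=B$ contribute $1/\E Z$, which is exponentially small. Suppose that $A\ne B$ are solutions with $\theta<e^{-n^2}$. Along the unit speed geodesic from $A$ to $B$, the $i$th equation vanishes at both ends, and its second derivative is at most $C\|M_i\|^k$. So its first derivative at $A$ is at most $Ce^{-n^2}\|M_i\|^k$. Expanding the Jacobian determinant gives
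$$\vol(a_1,\dots,a_N)\prod_i\omega(M_iA)\le e^{-n^2}N!\prod_iC\|M_i\|^k.$$
By Lemma \ref{le:nu}(1), $\E_A[\|M_i\|^k/\omega(M_iA)]\le n^C$. By \eqref{eq:KR1}, the expected number of such $A$ is at most $\exp(-n^2+Cn\log n)$. Each has at most $k^N$ partners, so these pairs are negligible.

\emph{The other pairs that are not good.} For $I\ne\emptyset$ there is almost surely no pair with $A=B$. Formula \eqref{eq:KR2} applies to $ZZ^I$ with $g^{N-|I|}$ in place of $g^N$, where for $i\in I$ the two copies of $M_i$ are independent with laws $\PP_A$ and $\PP_B$. We bound $\vol(a_1,\dots,a_N)$ by $\vol(a_1,\dots,a_r)\prod_{i>r}\|a_i\|$, and similarly at $B$. By Lemma \ref{le:vol2} and Corollary \ref{cor:V}, the contribution is at most
$$C_Ln^{L+1}\,\E\Big[g(Q)^{N-|I|}\,V^{-2}\,\E_{A,B}\big[\vol(a_1,\dots,a_r)\vol(b_1,\dots,b_r);\text{ not good}\big]\Big],$$
where $\theta\ge e^{-n^2}$ if $I=\emptyset$. The region $\|Q\|>n^{-1/3}$ is negligible by Lemma \ref{le:vol2} and Corollary \ref{cor:overlap}. On its complement, H\"older's inequality and Lemmas \ref{le:frames} and \ref{le:vol4} bound the inner expectation by $V^2\exp(C_Ln^{2/3}-\frac12n^{0.7})$. By Corollary \ref{cor:overlap} with $t=0$, this part is negligible too.

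\emph{Good pairs.} Condition on $M_1,\dots,M_r$ and apply the Kac--Rice formula to the last $L$ equations on $W_r$. The integrand at $A$ is
$$\big|\det(\langle a_i,\xi_l\rangle)_{i>r,\,l\le L}\big|\prod_{i>r}\omega(M_iA)\,\delta(\det M_iA).$$
It is a fixed expression, independent of $n$, in the matrices $M_i\hat A$, and the same is true at $B$. Let $\varphi_1$ be the joint density of $(M\hat A,M\hat B)$ and let $\varphi_0$ be the product of its two marginals. In the term indexed by $I$, the $i$th pair of matrices is integrated against $\varphi_0$ if $i\in I$, and against $\varphi_1$ otherwise. So the alternating sum is an integral against $(\varphi_1-\varphi_0)^{\otimes L}$.

For a good pair both covariance matrices are within $C_Ln^{-1/20}$ of the identity, so
$$|\varphi_1(Y)-\varphi_0(Y)|\le C_Ln^{-1/20}e^{-\|Y\|^2/4}.$$
Thus the good pairs contribute at most $C_Ln^{-L/20}\,\E|W_r|^2/(\E Z)^2$ to $S_L$, where $|W_r|$ is the $L$-dimensional volume. Finally, $\E|W_r|^2\le C_Ln^C(\E Z)^2$ by \eqref{eq:KR2}, Lemma \ref{le:vol2} and Corollaries \ref{cor:V} and \ref{cor:overlap}.
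\end{proof}

\section{The Hermite expansion of the count}

\subsection{Averaging over the orthogonal group}\label{se:averaging}

Fix $j$ and let $M=(M_1,\dots,M_j)$. We apply \eqref{eq:KR1} to the second expression for $\cH Z$, with integration variable $M'$, and condition on $A$ and $a_{j+1},\dots,a_N$. If $\xi_1,\dots,\xi_j$ is an orthonormal basis of $\{a_{j+1},\dots,a_N\}^\perp$, then
$$\vol(a_1,\dots,a_N)=\vol(a_{j+1},\dots,a_N)\,\phi,\qquad\phi:=\big|\det(\langle a_i,\xi_l\rangle)_{i,l\le j}\big|.$$
Put $F(M):=\E_A[\phi(M')\,e^{\langle M,M'\rangle-\|M\|^2/2}]$, where the expectation is over the first $j$ blocks. Let $\bar F(M)$ be the average of $F(MO)$ over $O\in O(n)$. As $\cH Z$ is $O(n)$-invariant,
\begin{equation}\label{eq:mixture}
\cH(Z/\E Z)(M_1,\dots,M_j,0,\dots,0)=\frac{\E_A[\vol(a_{j+1},\dots,a_N)\,\bar F(M)]}{\E_A[\vol(a_{j+1},\dots,a_N)\,F(0)]}.
\end{equation}
Let $U$ be the span of $A$ and the rows of the $\xi_l$, so that $\rho:=\dim U\le2kj$. Both $\phi$ and $F$ depend only on the restrictions of the blocks to $U$. We write $F_q$ and $\bar F_q$ for the components of degree $2q$, and put
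$$\beta_q:=\prod_{i=0}^{q-1}\frac{2i+1}{2i+n}.$$

\begin{lemma}\label{le:apriori}
For $1\le j\le q$ we have
\begin{equation}\label{eq:Fbar}
\|\bar F_q\|^2\le(Cq/j)^{Cj}\beta_q\,\E_A\phi^2,
\end{equation}
and this holds for any function $\phi$ of the restrictions to $U$. Moreover,
\begin{equation}\label{eq:apriori}
\|p_{q,j}\|^2\le\binom Nj(Cq/j)^{Cj}\beta_q.
\end{equation}
\end{lemma}

\begin{proof}
For $0<t<1$ consider the map from $L^2(\PP_A)$ to $\ell^2$ that sends $\phi$ to the sequence $t^{|\alpha|/2}\E_A[\phi\,\mathrm{He}_\alpha]/\sqrt{\alpha!}$. It is the tensor product of a contraction, for the Gaussian coordinates, and of $j$ copies of an operator on $L^2(\nu)$. By Mehler's formula, the squared Hilbert--Schmidt norm of the latter is
$$(1-t^2)^{-k^2/2}\int e^{\frac t{1+t}\|X\|^2}d\nu\le(1-t)^{-k^2}.$$
So $t^{2q}\|F_q\|^2\le(1-t)^{-k^2j}\,\E_A\phi^2$. Taking $t=1-\frac j{2q}$ gives $\|F_q\|^2\le(Cq/j)^{k^2j}\,\E_A\phi^2$.

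Let $R$ be the compression to $U$ of a uniform $O\in O(n)$. Then
$$\|\bar F_q\|^2=\E\langle F_q(M),F_q(MO)\rangle\le\|F_q\|^2\,\E\|R\|_{\rm op}^{2q}.$$
For $w$ uniform in $S^{\rho-1}$ we have $\E_w\|Rw\|^{2q}\ge\|R\|_{\rm op}^{2q}\,\E w_1^{2q}$. In terms of rising factorials this gives
$$\E\|R\|_{\rm op}^{2q}\le\frac{(\rho/2)_q}{(n/2)_q}\cdot\frac{(\rho/2)_q}{(1/2)_q}\le\binom{2q+\rho}{\rho}^2\beta_q\le(Cq/j)^{4kj}\beta_q,$$
which proves \eqref{eq:Fbar}.

For a linear form in $a=u\otimes y$, the $L^2$ norm is at most $C$ times the $L^1$ norm. Applying this to $a_1,\dots,a_j$ in turn, with Minkowski's integral inequality, we get $\E_A\phi^2\le C^jF(0)^2$ for the determinant $\phi$. Now \eqref{eq:apriori} follows from \eqref{eq:mixture} and the triangle inequality, on summing over the $\binom Nj$ sets of blocks.
\end{proof}

Since $\beta_q\le(2q/n)^q$ and $(q/j)^j\le e^q$, we obtain
\begin{equation}\label{eq:excess}
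\|p_{q,j}\|^2\le C^q(q/n)^{q-j}.
\end{equation}

\begin{cor}\label{cor:tail}
The sum of $\|p_q\|^2$ over $q\ge n^{0.99}$ is negligible.
\end{cor}

\begin{proof}
By Proposition \ref{prop:manyblocks} we may restrict to $j\le n^{0.97}$. For $s=\lfloor n^{0.98}\rfloor$,
$$\beta_q\le\prod_{i<q}\frac{2i+1}{2i+2s+1}=\prod_{i<s}\frac{2i+1}{2i+2q+1}\le(s/q)^s\le q^{-s/99}.$$
The other factors in \eqref{eq:apriori} are at most $q^{Cn^{0.97}}$.
\end{proof}

\subsection{Projective invariance}

Let $\iota$ run over the $Nk$ rows of all the blocks, and let $1\le a,b\le n$. Put
$$\cE_{ab}:=\sum_\iota M_{\iota a}\partial_{\iota b},\qquad\Delta_{ab}:=\sum_\iota\partial_{\iota a}\partial_{\iota b}.$$
We regard $\cE p$ and $\Delta p$ as arrays of polynomials, whose squared norms are summed over $a,b$. For $T\in\mathrm{GL}_n$ we have $\E Z(MT+M')=\E Z(M+M'T^{-1})$. Differentiating at $T=I$ and using the heat equation on the right, we find
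\begin{equation}\label{eq:ward}
\Delta p_{q+1}=-\cE p_q.
\end{equation}
Split $\Delta=\Delta^-+\Delta^0$, where on each monomial $\Delta^-$ differentiates the blocks of degree $2$ and $\Delta^0$ those of degree at least $4$. So $\Delta^-$ removes a block, while $\Delta^0$ and $\cE$ preserve the set of blocks involved. Let $\mathsf N$ multiply a monomial by its number of blocks of degree $2$. All operators are restricted to polynomials invariant under $S_N$ and $O(k)^N$.

\begin{lemma}\label{le:operators}
Let $p$ be such a polynomial, homogeneous of degree $2q$.
\begin{enumerate}
\item $\big|\|\cE p\|^2-2qn\|p\|^2\big|\le4q^2\|p\|^2$.
\item $\|\Delta^0p\|\le Cq\|p\|$.
\item If all monomials of $p$ involve $j$ blocks, then $(\Delta^-)^*\Delta^-p=2k(N-j+1)\mathsf Np$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The adjoint of $\partial_{\iota a}$ is multiplication by $M_{\iota a}$. Therefore
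$$\|\cE p\|^2=2qn\|p\|^2+\sum_{\iota,\iota',a,b}\langle\partial_{\iota a}\partial_{\iota'b}p,\partial_{\iota b}\partial_{\iota'a}p\rangle,$$
and the last sum is at most $2q(2q-1)\|p\|^2$ in absolute value.

(2) Let $p[\mathbf d]$ be the component with block degrees $\mathbf d=(d_1,\dots,d_N)$, and let $\Delta^{(i)}$ be the part of $\Delta$ acting on block $i$. Then $\|\Delta^{(i)}p[\mathbf d]\|^2\le kd_i^2\|p[\mathbf d]\|^2$. By the Cauchy--Schwarz inequality,
$$\|(\Delta^0p)[\mathbf d]\|^2\le k\sum_{i:\,d_i>0}(d_i+2)\cdot\sum_{i:\,d_i>0}(d_i+2)\,\|p[\mathbf d+2\mathbf e_i]\|^2.$$
The first sum is at most $4q$. The second, summed over $\mathbf d$, is at most $2q\|p\|^2$.

(3) Let $\mathbf d$ involve $j-1$ blocks and let $d_i=0$. By invariance, $p[\mathbf d+2\mathbf e_i]=\sum_{a,b}(M_i^TM_i)_{ab}\,f_{ab}$, with polynomials $f_{ab}=f_{ba}$ that are the same for all such $i$. Hence $(\Delta^-_{ab}p)[\mathbf d]=2k(N-j+1)f_{ab}$. The adjoint $(\Delta^-_{ab})^*$ multiplies a monomial by the sum of $(M_i^TM_i)_{ab}$ over the blocks not involved in it. So each component of $p$ is recovered once for each of its blocks of degree $2$.
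\end{proof}

The \emph{type} of a monomial is the unordered list of its block degrees that exceed $2$. Let $p_q^\tau$ be the part of $p_q$ of type $\tau$.

\begin{prop}\label{prop:recursion}
For fixed $q\ge1$ we have $\|p_q-p_q^{(4,4)}\|=\Oh(n^{-3/2})$ and $\|p_q\|=\Oh(n^{-1})$. For fixed $q\ge4$,
\begin{align}
p_{q+1}^{(4,4)}&=-\frac{(\Delta^-)^*\cE\,p_q^{(4,4)}}{2k(N-q+2)(q-3)}+\Oh(n^{-2}),\label{eq:rec1}\\
\|p_{q+1}^{(4,4)}\|^2&=\frac q{k^2(q-3)}\,\|p_q^{(4,4)}\|^2+\Oh(n^{-3}).\label{eq:rec2}
\end{align}
Moreover, $\|p_q\|^2\le C(3/4)^qn^{-2}$ for all $1\le q\le n^{0.99}$.
\end{prop}

\begin{proof}
For a type $\tau$ put $e=\sum_{d\in\tau}d/2$ and $\chi=\sum_{d\in\tau}(d/2-1)$. The monomials of $p_q^\tau$ involve $q-\chi$ blocks, of which $q-e$ have degree $2$. By \eqref{eq:excess}, $\|p_q^\tau\|=\Oh(n^{-\chi/2})$ for fixed $q$. So only the types with $\chi\le2$ need attention, namely $\emptyset$, $(4)$, $(6)$ and $(4,4)$.

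By Lemma \ref{le:operators}(2), the part of \eqref{eq:ward} of type $\tau$ reads
\begin{equation}\label{eq:wardtype}
\Delta^-p_{q+1}^\tau=-\cE p_q^\tau+\Oh\big(\|p_{q+1,q-\chi}\|\big).
\end{equation}
For $q\ge e$, the other two parts of that lemma give
$$\|p_{q+1}^\tau\|=\Big(\frac1k\sqrt{\frac q{q+1-e}}+\Oh(n^{-1})\Big)\|p_q^\tau\|+\Oh\big(n^{-1/2}\|p_{q+1,q-\chi}\|\big).$$
The last term is $\Oh(n^{-1-\chi/2})$ by \eqref{eq:excess}. By \eqref{eq:level1}, the initial values $p_1^\emptyset$, $p_2^{(4)}$ and $p_3^{(6)}$ vanish. Induction gives $\|p_q^{(4)}\|=\Oh(n^{-3/2})$ and $\|p_q^{(6)}\|=\Oh(n^{-2})$. Since $p_{q+1,q}=p_{q+1}^{(4)}$, it then gives $\|p_q^\emptyset\|=\Oh(n^{-2})$. For $\tau=(4,4)$ we obtain \eqref{eq:rec2}, and applying $(\Delta^-)^*$ to \eqref{eq:wardtype} yields \eqref{eq:rec1}.

For the last assertion put $w_q=\|p_q\|^2$ and $\eps_q=\sum_{j<3q/4}\|p_{q,j}\|^2$. By \eqref{eq:excess},
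$$\eps_q\le C^q(q/n)^{q/4}\le C\,2^{-q}n^{-3}\qquad(12\le q\le n^{0.99}).$$
A monomial of degree $2(q+1)$ involving $j\ge\frac34(q+1)$ blocks has at least $2j-(q+1)\ge\frac{q+1}2$ blocks of degree $2$. So \eqref{eq:ward} and Lemma \ref{le:operators} give
$$k(N-q)(q+1)(w_{q+1}-\eps_{q+1})\le\|\Delta^-p_{q+1}\|^2\le\Big(\sqrt{2q(n+2q)w_q}+Cq\sqrt{w_{q+1}}\Big)^2.$$
Uniformly for $q\le n^{0.99}$, this says $w_{q+1}-\eps_{q+1}\le(2k^{-2}+o(1))w_q+o(1)w_{q+1}$. Since $k\ge2$, we get $w_{q+1}\le\frac34w_q+2\eps_{q+1}$ for large $n$. Now iterate, starting from $w_{11}=\Oh(n^{-2})$.
\end{proof}

\section{Asymptotics}

\subsection{The interaction of two subspaces}

It remains to find the initial value $p_4^{(4,4)}$. For a matrix $R$ put $t_j=\tr(RR^T)^j$, and let
$$\Ca=\tfrac13(t_1^2+2t_2),\qquad\Cb=\tfrac23(t_1^2-t_2)$$
be the zonal polynomials of degree two in $RR^T$. On $\R^{k\times k}$ define the quartic form
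$$\Theta:=\frac{(k-1)(k+4)}{2k^3(k+2)^3}\,\Ca-\frac{k+1}{4k^3(k-1)(k+2)}\,\Cb$$
and, for small $R$, the function
$$\cG(R):=\iint\sqrt{1-(v_1^TRv_2)^2\langle u_1,u_2\rangle^2}\;K_R(X_1^T,X_2^T)\,d\nu(X_1)\,d\nu(X_2).$$
The following computation is carried out in the Appendix.

\begin{lemma}\label{le:quartic}
We have $\cG(R)=1+\Theta(R)+\Oh(\|R\|^6)$ and $\|\Theta\|^2=\dfrac{(k^2+3k-2)^2+8}{k^4(k+2)^4}$.
\end{lemma}

\begin{prop}\label{prop:pair}
Let $f_4:=n^{-4}\sum_{i<l}\Theta(M_iM_l^T)$. Then $\|p_4^{(4,4)}-f_4\|=o(n^{-1})$ and $n^2\|f_4\|^2\to\frac12k^2\|\Theta\|^2$.
\end{prop}

\begin{proof}
Different pairs of blocks give orthogonal terms. So for the first assertion we must show that, for $j=2$, the part of \eqref{eq:mixture} of bidegree $(4,4)$ is $n^{-4}\Theta(M_1M_2^T)+o(n^{-2})$.

The vectors $\xi_1,\xi_2$ are orthogonal to $a_{L+1},\dots,a_N$, where $L=2k^2$. By Lemma \ref{le:frames}, the Gram matrix of $O:=(A,\sqrt k\,\xi_1^T,\sqrt k\,\xi_2^T)$ is $I+o(1)$ outside an event of probability $\exp(-n^{0.7})$. This event has negligible weight in \eqref{eq:mixture}, by Lemma \ref{le:vol2} and Corollary \ref{cor:V}. On its complement, orthonormalizing the last $2k$ columns of $O$ changes $\phi$ by $o(1)$ in $L^2$. By \eqref{eq:Fbar} this changes $\bar F_4$ by $o(n^{-2})$. We may therefore assume that $O$ is orthonormal.

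View $M$ as a $2k\times n$ matrix. Then $F(M)/F(0)=\E\,w(MO+Y)$, where $Y\in\R^{2k\times3k}$ is standard Gaussian and
$$w\begin{pmatrix}X_1&Y_{11}&Y_{12}\\X_2&Y_{21}&Y_{22}\end{pmatrix}:=\gamma^{-2}\delta(\det X_1)\,\delta(\det X_2)\,\Big|\det\big(\tr(\adj(X_i)Y_{il})\big)_{i,l\le2}\Big|.$$
Here $\tr(\adj(X_i)Y_{il})=\pm\omega(X_i)v_i^TY_{il}u_i$. The normalization is correct because a standard Gaussian $2\times2$ matrix has expected absolute determinant $1$.

We must average the part of degree $8$ over a uniform frame $O$. By the Weingarten formula \cite{CS}, the eighth moments of $O$ are sums over two pairings $\pi,\pi'$, of the row and of the column indices, with coefficients $n^{-4}(\delta_{\pi\pi'}+\Oh(n^{-1}))$. Without the error term this is Wick's formula for independent $\mathcal N(0,1/n)$ entries. A product of four entries of $MM^T$ has norm $\Oh(n^2)$. So replacing $O$ by this Gaussian matrix costs $\Oh(n^{-3})$.

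Now $MO+Y$ has independent centered columns with covariance $I+MM^T/n$. The weight $w$ is invariant under $\mathrm{GL}_k\times\mathrm{GL}_k$ acting from the left. Hence we may normalize the two diagonal blocks of the covariance to $I$, and the off-diagonal block becomes
$$R=\Big(I+\frac{M_1M_1^T}n\Big)^{-1/2}\,\frac{M_1M_2^T}n\,\Big(I+\frac{M_2M_2^T}n\Big)^{-1/2}.$$
Given $X_1,X_2$, the two rows of $(v_i^TY_{il}u_i)$ are standard Gaussian vectors with correlation $\varrho=(v_1^TRv_2)\langle u_1,u_2\rangle$. Their expected absolute determinant is $\sqrt{1-\varrho^2}$. So the average equals $\cG(R)$, whose part of degree $8$ in $M$ is $n^{-4}\Theta(M_1M_2^T)$ by Lemma \ref{le:quartic}.

Finally, expand $M_1M_2^T$ as a sum over the $n$ columns. Each set of four distinct columns contributes $4!\,\|\Theta\|^2$ to $\|\Theta(M_1M_2^T)\|^2$, and all other terms together contribute $\Oh(n^3)$. Thus $\|f_4\|^2\sim\binom N2n^{-4}\|\Theta\|^2$.
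\end{proof}

\subsection{Variance and limit law}

\begin{thm}\label{thm:clt}
The random variable $n(Z/\E Z-1)$ converges in distribution to $\mathcal N(0,\sigma_k^2)$, and its variance converges to $\sigma_k^2$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:recursion} and \ref{prop:pair}, for each fixed $q\ge1$,
$$n^2\|p_q\|^2\longrightarrow\frac{k^2\|\Theta\|^2}2\binom{q-1}3k^{-2(q-4)}.$$
By Proposition \ref{prop:recursion} and Corollary \ref{cor:tail},
\begin{equation}\label{eq:finaltail}
n^2\sum_{q>q_0}\|p_q\|^2\le C(3/4)^{q_0}+o(1).
\end{equation}
So the variance tends to $\frac12k^2\|\Theta\|^2(1-k^{-2})^{-4}=\sigma_k^2$.

Starting from $f_4$, define $f_q$ by the recursion \eqref{eq:rec1} without its error term. The operator in this recursion has bounded norm by Lemma \ref{le:operators}, so $\|p_q-f_q\|=o(n^{-1})$ for fixed $q\ge4$. In view of \eqref{eq:finaltail} and Theorem \ref{thm:NP}, it suffices to show that the flattenings of $nf_q$ tend to zero.

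Consider a connected loopless multigraph with $q$ edges and $q-2$ vertices, with a row index in $\{1,\dots,k\}$ attached to each half-edge. Associate with it the polynomial
$$\sum_i\ \prod_{\text{edges }xy}\big(M_{i(x)}M_{i(y)}^T\big)_{\alpha\beta},$$
where $i$ runs over the injective labellings of the vertices by blocks, and $\alpha,\beta$ are the row indices on the edge. We claim that $n^qf_q$ is a linear combination of such polynomials with bounded coefficients. For $q=4$ this is the definition of $f_4$. The operator $(\Delta^-)^*\cE$ replaces one factor $M_lM_{l'}^T$ at a time by $2M_lM_i^TM_iM_{l'}^T$, summed over new blocks $i$. This subdivides an edge, and the claim follows by induction.

Label the edges by columns as well. Then the polynomial of a graph has a coefficient tensor with one index per half-edge, with $\Oh(n^{2q-2})$ entries equal to $1$ and all others zero. Divide the half-edges into two nonempty groups. As the graph is connected, some vertex or edge has half-edges in both groups. The flattening is block diagonal with respect to the label of that vertex or edge, and each diagonal block has $\Oh(n^{2q-3})$ nonzero entries. Its operator norm is therefore $\Oh(n^{q-3/2})$. This bound survives symmetrization, so every flattening of $nf_q$ has operator norm $\Oh(n^{-1/2})$.
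\end{proof}

Theorems \ref{thm:mean} and \ref{thm:clt} together give the theorem stated in the introduction.

\section{Appendix}

\subsection{Proof of Lemma \ref{le:frames}}

We work under $\PP_{A,B}$. For $\PP_A$ the proof is the same, with $B$ and Step 3 omitted. We write $X=MA$ and $X'=MB$ for one block, with kernel vectors $u,v$ and $u',v'$. For $\xi\in T_AG$, let $\xi^\flat$ be obtained by projecting the rows onto $(A+B)^\perp$, and write
$$\xi=\xi^\flat+S(B-AQ)^T,\qquad T:=(\xi^\flat\xi^{\flat T})^{1/2}.$$
Given $X,X'$, the variable $\langle a,\xi\rangle$ is Gaussian with mean $u^TSX'^Tv$ and variance $\|Tu\|^2$. A dimension count shows that, almost surely, $\dim\cK_A=L$ and none of these variances vanishes at a nonzero $\xi\in\cK_A$. We begin with three observations.

(a) We have $|\log K_Q|\le C\|Q\|(1+\|X\|^2+\|X'\|^2)$. Multiplying $\nu$ by $e^{t\|X\|^2}$, for small $t$, gives $1+\Oh(t)$ times a dilate of $\nu$. So, at the cost of a factor $1+Cn^{-1/3}$ in upper bounds, we may take $X$ and $X'$ independent, each distributed by a slight dilate of $\nu$.

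(b) Choose $\xi$ uniformly on the unit sphere of $\cK_A$, and let $\psi(\xi)$ be the density of $\langle a,\xi\rangle$ at $0$. By the Kac--Rice formula for the linear equations $\langle a_i,\xi\rangle=0$, the law of $\xi$ on $S^{N-1}$ is
$$|S^{L-1}|^{-1}\,\psi(\xi)^r\,\E_{A,B}\big[\vol(a_1,\dots,a_r)\bigm|\langle a_i,\xi\rangle=0\text{ for all }i\big]\,d\xi.$$
Lemma \ref{le:vol2} applies to the conditional law, and $|S^{N-1}|\sqrt{N!}\le n^C(2\pi)^{N/2}$. Thus the density of $\xi$ relative to the uniform distribution is at most $C_Ln^C(\sqrt{2\pi/k}\,\psi(\xi))^r$.

Next choose $\xi'$ uniformly on the unit sphere of $\cK_A\cap\xi^\perp$, or on that of $\cK_B$. The Jacobian for the pair is $\vol(a_1,\dots,a_r)^2$ in the first case and $\vol(a_1,\dots,a_r)\vol(b_1,\dots,b_r)$ in the second. Let $\psi(\xi,\xi')$ be the joint density at $0$ of the two linear forms. By the same argument, the pair has density at most $C_Ln^C(2\pi\psi(\xi,\xi')/k)^r$ relative to the uniform distribution on orthonormal pairs, or on the product of the spheres.

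(c) On a sphere or Stiefel manifold of $\R^L$, or a product of two spheres, the norm of a matrix-valued quadratic polynomial is at least half its maximum on a set of measure at least $c_L$. So a bound for random $\xi,\xi'$ implies twice that bound for all $\xi,\xi'$, with the exceptional probability multiplied by $C_L$.

\medskip
\emph{Step 1: one vector.} Put $\eps=n^{-1/8}$. We claim that
\begin{equation}\label{eq:gain}
\sqrt{2\pi}\,\psi(\xi)\le(1-c\eps^2)(\det T)^{-1/k}\qquad\text{if }\|kT^2-I\|\ge\eps.
\end{equation}
Let $Y=(\det T)^{1/k}/\|Tu\|$. Since $\|Tu\|\le1$, observation (a) gives
$$\sqrt{2\pi}\,\psi(\xi)(\det T)^{1/k}\le(1+Cn^{-1/3})\,\E\big[Y\exp\big(-\tfrac12(u^TSX'^Tv)^2\big)\big],$$
with $u,v,X'$ independent. Let $1-t$ be the ratio of the smallest to the largest eigenvalue of $T$. Then $\E Y\le1-ct^2$. Indeed, if $\det T/\|T\|^k$ is small, this follows from \eqref{eq:S2}. Otherwise $Y$ is bounded above and below, so $\Var Y\ge c\Var(\|Tu\|^2/\|T\|^2)\ge ct^2$, while $\E Y^2\le1$ by \eqref{eq:S1}.

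If $t\le\frac12$, then $Y\ge\frac12$, and the exponential factor lowers the expectation by a further $c\min(1,\|S\|^2)$. Since $0\le1-\tr T^2\le\|S\|^2$, we have $\|kT^2-I\|\le C(t+\|S\|^2)$. As $n^{-1/3}=o(\eps^2)$, the claim \eqref{eq:gain} follows.

For uniform $\xi\in S^{N-1}$, the moments of Wishart determinants give
$$\E\big(\sqrt k\,(\det T)^{1/k}\big)^{-r}=k^{-r/2}\,\frac{\Gamma(\frac N2)}{\Gamma(\frac L2)}\prod_{j=0}^{k-1}\frac{\Gamma\big(\frac{L/k-k-j}2\big)}{\Gamma\big(\frac{m-k-j}2\big)}\le C_Ln^C.$$
This is finite because $L\ge2k^2$. By (b) and (c), outside an event of probability $\exp(-cn^{3/4})$,
\begin{equation}\label{eq:step1}
\|kT^2-I\|\le2\eps\qquad\text{for all unit vectors }\xi\in\cK_A,
\end{equation}
and likewise in $\cK_B$. In particular $\|\xi-\xi^\flat\|^2\le C\eps$, so that $\|k\xi\xi^T-I\|\le C\eps$ and $\|\xi B\|\le Cn^{-1/16}$.

\medskip
\emph{Step 2: two orthonormal vectors of $\cK_A$.} We may restrict to pairs whose span satisfies \eqref{eq:step1}. Given $X,X'$, the covariance of the two linear forms is then $I/k+\Oh(\eps)$. So $2\pi\psi(\xi,\xi')/k\le1+C\eps$, and the density in (b) is at most $\exp(Cn^{7/8})$. Under the uniform distribution, the event $\|\xi\xi'^T\|>n^{-1/18}$ has probability at most $\exp(-cn^{8/9})$. Since $8/9>7/8$, the same bound, with a smaller $c$, holds for our restricted pair.

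\medskip
\emph{Step 3: $\xi\in\cK_A$ and $\xi'\in\cK_B$.} Again assume \eqref{eq:step1} for both vectors, and put $R=T^{-1}\xi^\flat\xi'^{\flat T}T'^{-1}$. Given $X,X'$, the two forms have variances $1/k+\Oh(\eps)$. Their correlation is at most $|\langle v,v'\rangle|\,\|R^T\tilde u\|$ in absolute value, where $\tilde u=Tu/\|Tu\|$. By (a) and \eqref{eq:step1}, the law of $(\tilde u,v,v')$ is at most $1+C\eps$ times the uniform law. Applying \eqref{eq:S1} first in $v$ and then in $\tilde u$, we obtain
$$\frac{2\pi}k\psi(\xi,\xi')\le(1+C\eps)\,\E_u(1-\|R^Tu\|^2)^{-1/(2k)}\le(1+C\eps)\,D(R)^{-1/(2k^2)}.$$
For independent uniform $\xi,\xi'$, the matrix $R$ has the density \eqref{eq:Q} with $n-2k$ in place of $n$. Since $r/(2k^2)\le n/4$, the density of $R$ for our restricted pair is at most $\exp(Cn^{7/8})D(R)^{n/5}$. As $D(R)\le e^{-\|R\|^2}$, the event $\|R\|>n^{-1/18}$ has probability at most $\exp(-cn^{8/9})$. Finally, $\|\xi\xi'^T\|\le\|R\|+C\eps$.

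\medskip
By (c), outside an event of probability $\exp(-cn^{3/4})$, the Gram matrix of $(\hat A,\hat B)$ is within $C_Ln^{-1/18}$ of the identity. This proves the lemma.\hfill$\qed$

\subsection{Proof of Lemma \ref{le:vol4}}

First fix arbitrary unit vectors $u_1,\dots,u_N$, and let $y_i\in\R^m$ be independent standard Gaussian vectors. Then $\E\vol(u_1\otimes y_1,\dots,u_N\otimes y_N)^2$ is the coefficient of $t_1\cdots t_N$ in $\det(\sum t_iu_iu_i^T)^m$. This coefficient is the Fischer product $\langle P,\det^m\rangle$ on $\C^{k\times k}$, where $P(X)=\prod u_i^TXu_i$. By unitary invariance we may replace $P$ by
$$\int_{U(k)}P(UX)(\det U)^{-m}\,dU=z\,(\det X)^m.$$
Setting $X=I$ shows that $|z|\le1$. By Cayley's identity $\det(\partial)\det^s=s(s+1)\cdots(s+k-1)\det^{s-1}$ (see \cite{CSS}), the expectation is therefore at most
$$\|{\det}^m\|^2=\prod_{j=0}^{k-1}\frac{(m+j)!}{j!}\le n^CV^2.$$
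Completing $N-s$ of the vectors by $s$ independent ones with uniform $u_i$ multiplies the expected squared volume by $s!\,k^{-s}$. Hence any $N-s$ of them have expected squared volume at most $n^CV^2k^s/s!$.

Let $J_0$ be the $r\times N$ matrix with rows $u_i\otimes y_i$, let $\lambda=n^{1/3}$, and put $\Phi=\log\det(J_0J_0^T+\lambda I)$. Expanding in principal minors,
$$\E e^\Phi\le C_Ln^CV^2\sum_{s\ge0}\frac{(kN\lambda)^s}{s!^2}\le V^2\exp(C_Ln^{2/3}).$$
As a function of the $y_i$, the squared gradient of $\Phi$ is at most $\sum4\sigma^2/(\sigma^2+\lambda)^2\le N/\lambda$, the sum being over the singular values of $J_0$. Gaussian concentration gives
$$\E e^{2\Phi}\le e^{2\E\Phi+2N/\lambda}\le(\E e^\Phi)^2e^{2N/\lambda}\le V^4\exp(C_Ln^{2/3}),$$
uniformly in the $u_i$.

Under $\PP_{A,B}$, condition on the $M_i|_{A+B}$. The matrix $J$ with rows $a_1,\dots,a_r$ can be coupled with $J_0$ so that they agree outside the $k^2$ columns that correspond to $(A+B)\cap A^\perp$. If $J_1$ consists of these columns of $J$, then
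$$\det(JJ^T)\le\det(J_0J_0^T+\lambda I+J_1J_1^T)\le e^\Phi(1+\|J_1\|^2)^{k^2}.$$
Since $\|J_1\|^2\le\sum_i\|M_i|_{A+B}\|^2$, which is a $\chi^2$ variable with $\Oh(n)$ degrees of freedom, the last factor costs only a power of $n$.\hfill$\qed$

\subsection{Proof of Lemma \ref{le:quartic}}

Put $s=v_1^TRv_2$ and $\tau=\langle u_1,u_2\rangle$, and let $K_2$ be the part of $K_R(X_1^T,X_2^T)$ that is quadratic in $R$. Expectations are taken under $\nu\otimes\nu$. Odd terms vanish by the symmetry $X_1\mapsto-X_1$, so
\begin{equation}\label{eq:Gexp}
\cG(R)=g(R)-\tfrac12\E s^2\tau^2-\tfrac12\E[s^2\tau^2K_2]-\tfrac18\E s^4\tau^4+\Oh(\|R\|^6).
\end{equation}

We use standard facts on zonal polynomials \cite[Chapter 7]{Mu}. For a standard Gaussian $p\times q$ matrix,
$$\E\,\Ca=\tfrac13pq(p+2)(q+2),\qquad\E\,\Cb=\tfrac23pq(p-1)(q-1).$$
On $\R^{k\times k}$ we have $\|\Ca\|^2=\frac83k^2(k+2)^2$ and $\|\Cb\|^2=\frac{16}3k^2(k-1)^2$, and
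$$\langle C_\mu(Y),C_{\mu'}(R^TY)\rangle=\delta_{\mu\mu'}\,\|C_\mu\|^2\,C_\mu(R)/C_\mu(I).$$

\emph{The function $g$.} By Lemma \ref{le:nu}(1), the nonzero singular values under $\nu$ are those of a Gaussian $(k-1)\times(k+1)$ matrix. So the $\nu$-means of $t_1$, $\Ca$ and $\Cb$ are their Gaussian means multiplied by
$$r_1=1-k^{-2},\qquad r_{(2)}=r_1\big(1-(k+2)^{-2}\big),\qquad r_{(1,1)}=r_1\big(1-(k-1)^{-2}\big).$$
Since $t_1^2=\Ca+\Cb$, the quartic part of $f(Y):=\int e^{\langle Y,X\rangle-\|Y\|^2/2}d\nu(X)$ is $\frac18\sum_\mu(r_\mu-2r_1+1)C_\mu$. Explicitly,
$$f=1-\frac{t_1}{2k^2}+\frac{4k+5}{8k^2(k+2)^2}\,\Ca-\frac1{4k^2(k-1)}\,\Cb+\cdots.$$
By Mehler's formula $g(R)=\langle f(Y),f(R^TY)\rangle$, and therefore
$$g(R)=1+\frac{t_1}{2k^3}+\frac{(4k+5)^2}{8k^3(k+2)^3}\,\Ca+\frac1{2k^3(k-1)}\,\Cb+\Oh(\|R\|^6).$$

\emph{The other terms.} The moments of the sphere give
$$\E s^2\tau^2=\frac{t_1}{k^3},\qquad\E s^4\tau^4=\frac{27\,\Ca}{k^3(k+2)^3}.$$
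Let $\Pi_i=I-v_iv_i^T$. Given $u_i,v_i$, the matrix $X_i$ has covariance $\Sigma_i=\frac{k+1}{k-1}\Pi_i\otimes(I-u_iu_i^T)$. Hence the conditional mean of $2K_2$ is $\tr[(\Sigma_1-I)(R\otimes I)(\Sigma_2-I)(R^T\otimes I)]$, which equals
$$\Big(\frac{k+1}{k-1}\Big)^2(k-2+\tau^2)\|\Pi_1R\Pi_2\|^2-(k+1)\big(\|\Pi_1R\|^2+\|R\Pi_2\|^2\big)+k\|R\|^2.$$
We have $\E\tau^2=\frac1k$ and $\E\tau^2(k-2+\tau^2)=\frac{k^2-1}{k(k+2)}$. For $i,l\in\{0,1\}$,
$$\E\,s^2\|\Pi_1^iR\,\Pi_2^l\|^2=\frac1{k^2}\Big(\Big(\frac{k-1}{k+2}\Big)^{i+l}\Ca+\Cb\Big).$$
It follows that
$$\E[s^2\tau^2K_2]=\frac{6k^2+14k+7}{2k^3(k+2)^3}\,\Ca+\frac{3k+5}{2k^3(k-1)(k+2)}\,\Cb.$$

Substituting in \eqref{eq:Gexp}, the quadratic terms cancel. The quartic terms add up to $\Theta$, because
$$(4k+5)^2-2(6k^2+14k+7)-27=4(k-1)(k+4)$$
and $2(k+2)-(3k+5)=-(k+1)$. Finally,
$$\|\Theta\|^2=\frac{2(k-1)^2(k+4)^2+(k+1)^2(k+2)^2}{3k^4(k+2)^4}=\frac{(k^2+3k-2)^2+8}{k^4(k+2)^4},$$
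as claimed.\hfill$\qed$

\end{document}
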